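\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{backgroundtheorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ord}{\operatorname{ord}}
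\newcommand{\mult}{\operatorname{mult}}
\newcommand{\divi}{\operatorname{div}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\etop}{\chi_{\mathrm{top}}}

\title{Regular foliations on manifolds of Fano type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Touzet's conjecture predicts that a regular foliation on a rationally connected projective manifold comes from a smooth morphism with rationally connected fibers. We prove it, in every rank, for manifolds of Fano type with nonzero Euler characteristic, and in particular for all smooth projective toric and spherical varieties. Without the condition on the Euler characteristic, we prove it on manifolds of Fano type in rank one and in codimension at most two. These results follow from a cohomological characterization of fibrations: on a manifold $X$ of Fano type, a rank $r$ subbundle $\cF\subset T_X$ is the relative tangent bundle of a smooth morphism if and only if $H^r(X,\det\cF^*)\neq0$. As an application, we characterize products of projective spaces among all smooth projective toric varieties.
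\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Many characterizations of special varieties begin by showing that a given subbundle of the tangent bundle is tangent to a fibration. A \emph{regular foliation} on a complex manifold $X$ is a subbundle $\cF\subseteq T_X$ closed under the Lie bracket. A conjecture of Touzet \cite[Conjecture~1.2]{Dru17} predicts that on a rationally connected projective manifold, regularity alone is enough: every regular foliation should be the relative tangent bundle of a smooth morphism with rationally connected fibers. For surfaces this follows from Brunella's classification \cite{Bru97}. In arbitrary dimension and rank, the main known case is due to Druel.

\begin{backgroundtheorem}[{\cite[Theorem~1.3]{Dru17}}]
Let $X$ be a complex projective manifold such that $-K_X$ is nef and big. Then every regular foliation on $X$ is the relative tangent bundle of a smooth morphism.
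\end{backgroundtheorem}

Figueredo \cite{Fig21} treated foliations of codimension one on rationally connected threefolds with $-K_X$ nef. Druel, Pereira, Pym and Touzet \cite{DPPT26} extended the theorem above to foliations of codimension one with a small singular set. For direct summands of $T_X$ more is known: H\"oring \cite{Hor26} proved that they are algebraically integrable on varieties of Fano type, and the case of rationally connected manifolds is settled in \cite{Ope26}. Those arguments use the complementary summand, which a foliation need not have.

Druel's theorem is a basic input for the characterizations of products of projective spaces and quadrics by Ghosh and Kov\'acs \cite{GK26}, and their Theorems~1.3 and~1.4 accordingly assume that $X$ is weak Fano. This is a strong restriction. For example, in each dimension only finitely many smooth projective toric varieties are weak Fano.

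In this paper we drop the nefness of $-K_X$. A normal projective variety $X$ is of \emph{Fano type} if there is an effective $\QQ$-divisor $\Delta$ such that $(X,\Delta)$ is klt and $-(K_X+\Delta)$ is ample. Weak Fano manifolds and projective toric varieties are of Fano type. We write $\etop(X)$ for the topological Euler characteristic.

\begin{theorem}[=Theorem~\ref{thm:touzet}]\label{thm:Main1}
Let $X$ be a complex projective manifold of Fano type and let $\cF\subseteq T_X$ be a regular foliation. Assume that at least one of the following holds:
\begin{enumerate}
\item[(a)] $\etop(X)\neq0$;
\item[(b)] $\cF$ has rank one;
\item[(c)] $\cF$ has codimension at most two;
\item[(d)] $\cF$ has a nonzero holonomy-invariant transverse measure, for instance a compact leaf.
\end{enumerate}
Then $\cF=T_{X/Y}$ for a smooth morphism $X\to Y$ with rationally connected fibers onto a projective manifold $Y$.
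\end{theorem}

Condition (a) involves only $X$, so it gives Touzet's conjecture for all foliations on $X$ at once. We do not prove the conjecture for arbitrary rationally connected manifolds. Among manifolds of Fano type, it remains open when (a)--(d) all fail; see Remark~\ref{rem:open}.

Theorem~\ref{thm:Main1} rests on the following characterization, which assumes neither integrability nor positivity of the subbundle. Here $\kappa$ denotes the Iitaka dimension.

\begin{theorem}[=Theorem~\ref{thm:criterion}]\label{thm:Main2}
Let $X$ be a complex projective manifold of Fano type of dimension $n$, and let $\cF\subset T_X$ be a subbundle of rank $r$, where $0<r<n$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\cF=T_{X/Y}$ for a smooth morphism $X\to Y$ with rationally connected fibers onto a projective manifold;
\item[(ii)] $\cF=T_{X/Y}$ for some smooth morphism $X\to Y$;
\item[(iii)] $H^r(X,\det\cF^*)\neq0$;
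\item[(iv)] $\kappa\bigl(\det(T_X/\cF)\bigr)=n-r$.
\end{enumerate}
\end{theorem}

This in turn comes from a vanishing theorem of Kawamata--Viehweg type, in which nefness is replaced by the existence of a differential form without zeros.

\begin{theorem}[=Theorem~\ref{thm:vanishing}]\label{thm:Main3}
Let $X$ be a complex projective manifold of Fano type of dimension $n$, let $N$ be a divisor on $X$, and let $1\leq q\leq n$. If $\Omega^q_X\otimes\OO_X(N)$ has a nowhere vanishing section, then $\kappa(N)\geq q$ and
\[
H^i\bigl(X,\OO_X(K_X+N)\bigr)=0\qquad\text{for all } i>n-\kappa(N).
\]
\end{theorem}

\subsection{Some special instances}

A normal variety is \emph{spherical} if a connected reductive group acts on it and a Borel subgroup has a dense orbit. Toric varieties, flag varieties and wonderful compactifications are examples. In the next statement the foliation is not assumed to be invariant under the group.

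\begin{corollary}[=Theorem~\ref{thm:classes}]\label{cor:Main4}
Touzet's conjecture holds for every smooth projective spherical variety, in particular for every smooth projective toric variety. It also holds for every projective manifold of Fano type of dimension at most four.
\end{corollary}

We deduce a characterization of products of projective spaces. For weak Fano $X$, and under the stronger assumption that the direct sum is a subbundle of $T_X$, it is \cite[Theorem~1.4]{GK26}.

\begin{corollary}[=Theorem~\ref{thm:toric}]\label{cor:Main5}
Let $X$ be a smooth projective toric variety and let $\cE_1,\dots,\cE_k\subseteq T_X$ be regular foliations of ranks $n_i\geq1$. Assume that $\bigoplus_i\cE_i\to T_X$ is injective as a map of sheaves. Then $k\leq\rho(X)$. If $k=\rho(X)$, then $X\simeq\prod_i\PP^{n_i}$ and $\cE_i=\pr_i^*T_{\PP^{n_i}}$.
\end{corollary}

\subsection{Strategy of proof}

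Let $\cF$ have rank $r$ and codimension $q$, and let $\OO_X(N)=\det(T_X/\cF)$. When $-K_X$ is nef, Druel shows that $N$ is nef. On manifolds of Fano type this fails already for the ruling of a Hirzebruch surface times another Hirzebruch surface of large degree. We show instead that the base locus of $N$ is too small to affect vanishing theorems.

To see this, we run a minimal model program for $N$. The foliation may become singular along the way, but we only need to follow the twisted $q$-form that defines it. On the minimal model, the extension theorem of Greb, Kebekus, Kov\'acs and Peternell bounds the multiplicity of the base locus along any divisor over $X$ by the order of this form. On $X$ the form has no zeros, so it divides a local volume form, and its order is bounded by the log discrepancy. The resulting inequality is strict, and Theorems~\ref{thm:Main3} and~\ref{thm:Main2} follow.

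It remains to produce a nonzero class in $H^r(X,\det\cF^*)$. By Bott's partial connection, $c_q(T_X/\cF)$ comes from the Serre dual of this group. It cannot vanish if $\etop(X)\neq0$, because $c_n(T_X)=c_r(\cF)\,c_q(T_X/\cF)$.

Several ingredients are borrowed. The use of Bott's connection in this problem is Druel's \cite{Dru17}. Running a minimal model program for the determinant of a distribution on a variety of Fano type is the method of \cite{Hor26}. Applying the extension theorem to twisted forms through a cyclic cover goes back to \cite[\S7]{GKKP11}.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} states the results we quote and sets up the logarithmic order of a form. Theorems~\ref{thm:Main3}, \ref{thm:Main2} and \ref{thm:Main1} are proved in Sections~\ref{sec:vanishing}, \ref{sec:criterion} and \ref{sec:touzet} respectively. The two corollaries are proved in Section~\ref{sec:special}.

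\section{Preliminaries on minimal models and differential forms}\label{sec:prelim}

We work over $\CC$ and use the terminology of \cite{KM98}. A \emph{contraction} is a surjective projective morphism with connected fibers between normal varieties. On a normal variety $Y$, we write $\Omega_Y^{[j]}$ for the reflexive hull of $\Omega^j_Y$.

\subsection{Results from birational geometry}

\begin{theorem}[{\cite[Corollary~1.3.2]{BCHM10}, \cite[Proposition~1.11]{HK00}, \cite[Lemma~2.8]{PS09}}]\label{thm:mmp}
Let $X$ be a $\QQ$-factorial variety of Fano type and let $N$ be a divisor on $X$. There are a birational map $\varphi:X\dashrightarrow X'$ whose inverse contracts no divisor, and a contraction $f':X'\to Z$, with the following properties. The variety $X'$ is $\QQ$-factorial and of Fano type. If $N'=\varphi_*N$, then on a common resolution $p:W\to X$, $p':W\to X'$, the $\QQ$-divisor $p^*N-p'^*N'$ is effective and $p'$-exceptional. Finally, one of the following holds:
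\begin{enumerate}
\item $N'\sim_\QQ f'^*H$ for an ample $\QQ$-divisor $H$ on $Z$, and $\kappa(N)=\dim Z$;
\item $\dim Z<\dim X$ and $-N'$ is $f'$-ample.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorems~1.4 and~7.2]{GKKP11}}]\label{thm:GKKP}
Let $(Y,\Delta)$ be a quasi-projective klt pair.
\begin{enumerate}
\item Every regular $j$-form on the smooth locus of $Y$ extends to a regular form on any resolution of $Y$.
\item If $Y$ is projective, $A$ is a $\QQ$-Cartier Weil divisor, and there is a nonzero map $\OO_Y(A)\to\Omega_Y^{[j]}$, then $\kappa(A)\leq j$.
\end{enumerate}
\end{theorem}

A variety of Fano type is rationally connected \cite[Theorem~1]{Zha06}. Its resolutions are then rationally connected as well, so they have no nonzero holomorphic forms of positive degree. We also use the following standard form of Kawamata--Viehweg vanishing.

\begin{lemma}\label{lem:KV}
Let $f:W\to Z$ be a surjective morphism of projective varieties with $W$ smooth. Let $D$ be a $\QQ$-divisor on $W$ with simple normal crossing support such that $D\sim_\QQ f^*H$ with $H$ ample.
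\begin{enumerate}
\item If $p:W\to X$ is a birational morphism to a projective variety, then $R^ip_*\OO_W(K_W+\lceil D\rceil)=0$ for $i>0$.
\item $H^i(W,\OO_W(K_W+\lceil D\rceil))=0$ for $i>\dim W-\dim Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1), and part (2) when $\dim W=\dim Z$, are cases of \cite[Theorem~1-2-3]{KMM87}. If $\dim W>\dim Z$, take a general very ample divisor $A\subset W$. It surjects onto $Z$, and $K_W+A+\lceil D\rceil$ has no higher cohomology. So for $i>0$ the map $H^{i-1}(A,K_A+\lceil D|_A\rceil)\to H^i(W,K_W+\lceil D\rceil)$ is onto, and (2) follows by induction.
\end{proof}

\subsection{The logarithmic order of a form}

\begin{definition}
Let $W$ be a smooth variety, let $E\subset W$ be a prime divisor with equation $x$ at its generic point, and let $\alpha\neq0$ be a rational $q$-form. The \emph{logarithmic order} $w_E(\alpha)$ is the largest integer $k$ such that $x^{-k}\alpha$ is a section of $\Omega^q_W(\log E)$ at the generic point of $E$. For this $k$, we say that $\alpha$ \emph{has a residue along $E$} if the residue of $x^{-k}\alpha$ along $E$ is nonzero.
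\end{definition}

We will use three properties.
\begin{enumerate}
\item[(W1)] For a nonzero rational function $g$ we have $w_E(g\alpha)=\ord_E(g)+w_E(\alpha)$. The form $g\alpha$ has a residue along $E$ if and only if $\alpha$ does.
\item[(W2)] The form $\alpha$ is regular at the generic point of $E$ if and only if either $w_E(\alpha)>0$, or $w_E(\alpha)=0$ and $\alpha$ has no residue along $E$.
\item[(W3)] Let $\pi:W^\sharp\to W$ be a dominant generically finite morphism of smooth varieties, and let $E^\sharp$ be a prime divisor dominating $E$, with ramification index $e$. Then $w_{E^\sharp}(\pi^*\alpha)=e\,w_E(\alpha)$. The form $\pi^*\alpha$ has a residue along $E^\sharp$ if and only if $\alpha$ has one along $E$.
\end{enumerate}
The first two are immediate from the definition. For the third, $\pi^*\Omega^q_W(\log E)\to\Omega^q_{W^\sharp}(\log E^\sharp)$ is an isomorphism at the generic point of $E^\sharp$, and the residue of a pullback is $e$ times the pullback of the residue.

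For a rational $q$-form $\eta\ne0$ on a normal variety $Y$, we write $\divi(\eta)$ for its divisor of zeros and poles as a rational section of $\Omega_Y^{[q]}$.

\begin{lemma}\label{lem:cover}
Let $(Y,\Delta)$ be a quasi-projective klt pair, let $M$ be a Weil divisor with $mM=\divi(g)$ for some $m>0$, and let $\eta$ be a rational $q$-form with $\divi(\eta)+M\geq0$. Let $u$ be an $m$-th root of $g$, and let $\gamma:Y^\sharp\to Y$ be the normalization of $Y$ in the field $\CC(Y)(u)$. Then $\gamma$ is \'etale in codimension one, the pair $(Y^\sharp,\gamma^*\Delta)$ is klt, and $u\,\gamma^*\eta$ is regular on every resolution of $Y^\sharp$.
\end{lemma}

\begin{proof}
The order of $g$ along each prime divisor is divisible by $m$, so $\gamma$ is \'etale in codimension one. The pair $(Y^\sharp,\gamma^*\Delta)$ is therefore klt by \cite[Proposition~5.20]{KM98}. Moreover $\divi(u\,\gamma^*\eta)=\gamma^*(M+\divi\eta)\geq0$, so this form is regular on the smooth locus of $Y^\sharp$. Now apply Theorem~\ref{thm:GKKP}(1).
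\end{proof}

\begin{lemma}\label{lem:order}
Let $(Y,\Delta)$ be a quasi-projective klt pair, let $M$ be a $\QQ$-Cartier Weil divisor, and let $\eta$ be a rational $q$-form with $\divi(\eta)+M\geq0$. Let $\sigma:W\to Y$ be a resolution and $E\subset W$ a prime divisor. Then
\[
w_E(\eta)+\mult_E(\sigma^*M)\geq0,
\]
and the inequality is strict if $\eta$ has a residue along $E$.
\end{lemma}

\begin{proof}
After shrinking $Y$ around the generic point of $\sigma(E)$, we may assume that $mM=\divi(g)$. Take $u$ and $Y^\sharp$ as in Lemma~\ref{lem:cover}. Choose a resolution $W^\sharp$ of $Y^\sharp$ that maps to $W$, and a prime divisor $E^\sharp\subset W^\sharp$ dominating $E$, with ramification index $e$. Then $\ord_{E^\sharp}(u)=e\mult_E(\sigma^*M)$. By (W1) and (W3),
\[
w_{E^\sharp}(u\,\gamma^*\eta)=e\bigl(w_E(\eta)+\mult_E(\sigma^*M)\bigr),
\]
and $u\,\gamma^*\eta$ has a residue along $E^\sharp$ exactly when $\eta$ has one along $E$. Since $u\,\gamma^*\eta$ is regular on $W^\sharp$, the claim follows from (W2).
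\end{proof}

\section{Nowhere vanishing twisted forms on manifolds of Fano type}\label{sec:vanishing}

We prove the following statement in this section.

\begin{theorem}\label{thm:vanishing}
Let $X$ be a projective manifold of Fano type of dimension $n$, let $N$ be a divisor, and let $1\leq q\leq n$. If $\Omega^q_X\otimes\OO_X(N)$ has a nowhere vanishing section, then $\kappa(N)\geq q$ and $H^i(X,\OO_X(K_X+N))=0$ for $i>n-\kappa(N)$.
\end{theorem}

\begin{setup}\label{setup}
Let $\eta$ be the nowhere vanishing section, regarded as a rational $q$-form on $X$. Thus if $g$ is a local equation of $N$, then $\eta_0=g\eta$ is a regular form without zeros. In particular $\divi(\eta)=-N$.

Apply Theorem~\ref{thm:mmp} to obtain $X'$, $N'$ and $f':X'\to Z$. Fix $\Delta'$ such that $(X',\Delta')$ is klt and $-(K_{X'}+\Delta')$ is ample. Every prime divisor on $X'$ comes from $X$, so $\divi(\eta)=-N'$ on $X'$. Choose a common resolution $p:W\to X$, $p':W\to X'$ such that $p'^*N'$ has simple normal crossing support, and put
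\[
f=f'\circ p',\qquad D=p'^*N',\qquad \Theta=p^*N-D\geq0.
\]
\end{setup}

\subsection{A few lemmas}

We will twice use the following fact. If $\Phi$ is a $d$-dimensional fiber of a smooth morphism $V\to U$ of smooth varieties, then its conormal bundle $\mathcal C$ is trivial. The bundle $\Omega^q_V|_\Phi$ is filtered with graded pieces
\begin{equation}\label{eq:filtration}
\textstyle\bigwedge^{q-j}\mathcal C\otimes\Omega^j_\Phi,\qquad 0\leq j\leq d,
\end{equation}
where the piece with $j=0$ is the subbundle $\bigwedge^q\mathcal C$.

The first lemma says that $N$ is pseudo-effective. For determinants of quotients of $T_X$ this is known; see \cite{Ou23} and \cite[\S2]{Hor26}.

\begin{lemma}\label{lem:psef}
In Setup~\ref{setup}, alternative (1) of Theorem~\ref{thm:mmp} holds. Hence $D\sim_\QQ f^*H$ with $H$ ample, and $\kappa(N)=\dim Z$.
\end{lemma}

\begin{proof}
Suppose that alternative (2) holds. Let $\Phi$ be a general fiber of $f'$, of dimension $d>0$, and put $A=-N'|_\Phi$. Then $A$ is ample and $(\Phi,\Delta'|_\Phi)$ is a klt pair with $-(K_\Phi+\Delta'|_\Phi)$ ample. Outside a subset of codimension at least two in $\Phi$, both $X'$ and $f'$ are smooth along $\Phi$.

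The section $\eta$ of $\Omega^{[q]}_{X'}(N')$ does not vanish identically along $\Phi$. By \eqref{eq:filtration} it induces a nonzero map $\OO_\Phi(A)\to\Omega^{[j]}_\Phi$ for some $0\le j\leq d$. Since $A$ is ample, Theorem~\ref{thm:GKKP}(2) gives $j=d$. So $K_\Phi-A$ is linearly equivalent to an effective divisor. This is impossible, because $A-K_\Phi$ is the sum of an ample $\QQ$-divisor and an effective one.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:key}
In Setup~\ref{setup}, let $E\subset W$ be a prime divisor and put $k=\mult_E(K_{W/X})$. Let $g$ be an equation of $N$ near the generic point of $p(E)$, and let $\eta_0=g\eta$. Then
\[
\mult_E\Theta\leq w_E(\eta_0)\qquad\text{and}\qquad \mult_E\Theta<k+1 .
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:order} to $X'$ and $N'$. Together with (W1), it gives
\begin{equation}\label{eq:key}
\mult_E\Theta=\ord_E(g)-\mult_ED\leq\ord_E(g)+w_E(\eta)=w_E(\eta_0),
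\end{equation}
with strict inequality if $\eta_0$ has a residue along $E$. This proves the first claim.

Suppose that $\mult_E\Theta\geq k+1$, and let $x$ be an equation of $E$ at its generic point. By \eqref{eq:key}, either $w_E(\eta_0)>k+1$, or $w_E(\eta_0)=k+1$ and $\eta_0$ has no residue along $E$. In both cases (W2) shows that $x^{-(k+1)}p^*\eta_0$ is regular at the generic point of $E$.

The form $\eta_0$ does not vanish at the generic point of $p(E)$. So there is a regular $(n-q)$-form $\xi$ near that point such that $\eta_0\wedge\xi$ generates $\Omega^n_X$ there. Then $p^*(\eta_0\wedge\xi)$ vanishes to order exactly $k$ along $E$, by the definition of $K_{W/X}$. But $x^{-(k+1)}p^*\eta_0\wedge p^*\xi$ is regular at the generic point of $E$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:fibers}
In Setup~\ref{setup}, the general fiber of $f:W\to Z$ is rationally connected. At a general point of $W$, the form $\eta$ lies in $f^*\Omega^q_Z$. In particular $\dim Z\geq q$.
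\end{lemma}

\begin{proof}
The general fiber of $f$ is birational to the general fiber of $f'$, which is of Fano type. This proves the first claim.

By Lemma~\ref{lem:psef}, there is a dense smooth open set $U\subseteq Z$ such that a positive multiple of $N'$ is principal on $Y=f'^{-1}(U)$. Let $u$ and $\gamma:Y^\sharp\to Y$ be given by Lemma~\ref{lem:cover}, and let $W^\sharp\to Y^\sharp$ be a projective resolution. The divisor
\[
-(K_{Y^\sharp}+\gamma^*\Delta')=-\gamma^*(K_{Y}+\Delta'|_Y)
\]
is ample over $U$. So each connected component of a general fiber of $Y^\sharp\to U$ is of Fano type. Therefore each connected component $\Phi$ of a general fiber of $W^\sharp\to U$ is smooth, projective and rationally connected, and $H^0(\Phi,\Omega^j_\Phi)=0$ for $j>0$.

The form $u\,\gamma^*\eta$ is regular on $W^\sharp$. By \eqref{eq:filtration}, its restriction to $\Phi$, as a section of $\Omega^q_{W^\sharp}|_\Phi$, lies in the $q$-th exterior power of the conormal bundle. Since $W^\sharp\to Y$ is generically \'etale, this is the second claim. The third follows because $\eta\neq0$.
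\end{proof}

\subsection{Proof of Theorem~\ref{thm:vanishing}}

By Lemmas~\ref{lem:psef} and~\ref{lem:fibers}, $\kappa(N)=\dim Z\geq q$. As $p^*N$ is an integral divisor, $\lceil D\rceil=p^*N-\lfloor\Theta\rfloor$. Thus
\[
K_W+\lceil D\rceil=p^*(K_X+N)+G,\qquad\text{where } G=K_{W/X}-\lfloor\Theta\rfloor .
\]
Lemma~\ref{lem:key} gives $G\geq0$, and $\Theta\geq0$ gives $G\leq K_{W/X}$. So $G$ is effective and $p$-exceptional, and
\[
p_*\OO_W(K_W+\lceil D\rceil)=\OO_X(K_X+N).
\]
The higher direct images vanish by Lemma~\ref{lem:KV}(1). Hence
\[
H^i\bigl(X,\OO_X(K_X+N)\bigr)\simeq H^i\bigl(W,\OO_W(K_W+\lceil D\rceil)\bigr)
\]
for all $i$. By Lemma~\ref{lem:KV}(2), this group is zero for $i>n-\dim Z$. \qed

\section{Characterizing smooth fibrations among subbundles of the tangent bundle}\label{sec:criterion}

\begin{theorem}\label{thm:criterion}
Let $X$ be a projective manifold of Fano type of dimension $n$, and let $\cF\subset T_X$ be a subbundle of rank $r$, where $0<r<n$. The following are equivalent:
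\begin{enumerate}
\item[(i)] $\cF=T_{X/Y}$ for a smooth morphism $X\to Y$ with rationally connected fibers onto a projective manifold;
\item[(ii)] $\cF=T_{X/Y}$ for some smooth morphism $X\to Y$;
\item[(iii)] $H^r(X,\det\cF^*)\neq0$;
\item[(iv)] $\kappa\bigl(\det(T_X/\cF)\bigr)=n-r$.
\end{enumerate}
\end{theorem}

From now on we put $q=n-r$ and $\cQ=T_X/\cF$, and we choose a divisor $N$ with $\OO_X(N)\simeq\det\cQ$. Then
\begin{equation}\label{eq:adjunction}
\det\cF^*\simeq\OO_X(K_X+N).
\end{equation}
The subbundle $\bigwedge^q\cQ^*\subset\Omega^q_X$ gives a nowhere vanishing section $\eta$ of $\Omega^q_X\otimes\OO_X(N)$. Locally, $\eta_0$ is the wedge product of a frame of $\cQ^*$, so the kernel of contraction with $\eta$ is $\cF$. When $X$ is of Fano type, we are in Setup~\ref{setup}.

\subsection{Compact leaves}

\begin{lemma}\label{lem:measure}
Let $\cF$ be a regular foliation of rank $r$ on a projective manifold $X$. If $\cF$ has a nonzero holonomy-invariant transverse measure, for instance a compact leaf, then $H^r(X,\det\cF^*)\neq0$.
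\end{lemma}

\begin{proof}
Integrating along the leaves and then against the measure defines a nonzero closed positive current $T$ of bidimension $(r,r)$ \cite{RS75}. For a compact leaf, $T$ is integration over that leaf. The value of $T$ on an $(r,r)$-form depends only on the image of the form under the map induced by the surjection $\Omega^r_X\to\det\cF^*$. So $T$ defines a linear functional on smooth $(0,r)$-forms with values in $\det\cF^*$.

This functional vanishes on $\bar\partial$-exact forms: a smooth $(0,r-1)$-form with values in $\det\cF^*$ lifts to a smooth $(r,r-1)$-form, and $T$ is closed. It is positive on $\omega^r$ for a K\"ahler form $\omega$. Hence the image of $[\omega^r]$ in $H^r(X,\det\cF^*)$ is nonzero.
\end{proof}

\begin{theorem}[{\cite[Corollary~2.11]{Hor07}}]\label{thm:horing}
Let $\cF$ be a regular foliation on a projective manifold $X$, and assume that one leaf is compact and rationally connected. Then the leaves are the fibers of a submersion $X\to Y$ onto a compact complex manifold.
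\end{theorem}

In this situation all fibers are rationally connected, since rational connectedness is invariant under smooth deformation. The manifold $Y$ is projective, since it maps injectively to the Hilbert scheme of $X$.

\subsection{Proof of Theorem~\ref{thm:criterion}}

Clearly (i) implies (ii), and (ii) implies (iii) by Lemma~\ref{lem:measure}. If (iii) holds, then \eqref{eq:adjunction} and Theorem~\ref{thm:vanishing} give $r\leq n-\kappa(N)$ and $\kappa(N)\geq q$. This is (iv).

Assume (iv), so that $\dim Z=q$ in Setup~\ref{setup}. By Lemma~\ref{lem:fibers}, at a general point the tangent space to the fiber of $f$ lies in the kernel of $\eta$, which is $\cF$. Both spaces have dimension $r$, so they are equal. Thus $\cF$ is integrable on a dense open set, and hence everywhere.

Let $L\subset X$ be the image of a general fiber of $f$. It is an irreducible subvariety of dimension $r$, birational to that fiber, and tangent to $\cF$ at its general point. In a foliation chart, the local first integrals of $\cF$ are constant on each irreducible component of the part of $L$ in the chart. Each such component has dimension $r$ and is therefore a plaque. It follows that $L$ is smooth and is a compact leaf of $\cF$. It is rationally connected by Lemma~\ref{lem:fibers}. Theorem~\ref{thm:horing} now gives (i). \qed

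\begin{remark}
Suppose that $T_X=\cF\oplus\cG$. A K\"ahler class decomposes as $\omega=\omega_\cF+\omega_\cG$ in $H^1(X,\cF^*)\oplus H^1(X,\cG^*)$, and $0\ne\omega^n=\binom nr\omega_\cF^r\omega_\cG^q$. So $\cF$ satisfies (iii). This recovers the smooth case of \cite[Theorem~1.1]{Hor26}.
\end{remark}

\section{Touzet's conjecture for manifolds of Fano type}\label{sec:touzet}

\begin{theorem}\label{thm:touzet}
Let $X$ be a projective manifold of Fano type and let $\cF\subseteq T_X$ be a regular foliation. Assume that
\textup{(a)} $\etop(X)\neq0$, or
\textup{(b)} $\cF$ has rank one, or
\textup{(c)} $\cF$ has codimension at most two, or
\textup{(d)} $\cF$ has a nonzero holonomy-invariant transverse measure.
Then $\cF=T_{X/Y}$ for a smooth morphism $X\to Y$ with rationally connected fibers onto a projective manifold.
\end{theorem}

If $\cF=0$ we take $Y=X$, and if $\cF=T_X$ we take $Y$ to be a point. So we assume that $0<r<n$, and we keep the notation of Section~\ref{sec:criterion}.

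\subsection{Classes coming from the conormal bundle}

For a regular foliation on a projective manifold $X$, put
\[
B^j=\operatorname{Im}\Bigl(H^j\bigl(X,\textstyle\bigwedge^j\cQ^*\bigr)\to H^j(X,\Omega_X^j)\Bigr).
\]
Then $B^i\cdot B^j\subseteq B^{i+j}$, and $B^j=0$ for $j>q$. We regard Chern classes as elements of $H^j(X,\Omega^j_X)\subseteq H^{2j}(X,\CC)$. Parts (1) and (2) of the next lemma are the classical observations of Baum and Bott \cite{BB70}. A prime divisor is \emph{invariant} if the local sections of $\cF$ preserve its ideal sheaf.

\begin{lemma}\label{lem:bott}
\begin{enumerate}
\item $c_j(\cQ)\in B^j$ for every $j$.
\item If $E\subset X$ is an invariant prime divisor, then $c_1(\OO_X(E))\in B^1$.
\item If $B^q\neq0$, then $H^r(X,\det\cF^*)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cE$ be a vector bundle with a holomorphic partial connection $\cE\to\cF^*\otimes\cE$. The image of the Atiyah class of $\cE$ in $H^1(X,\cF^*\otimes\mathcal End\,\cE)$ is the obstruction to such a connection, so it is zero. Hence the Atiyah class lifts to $H^1(X,\cQ^*\otimes\mathcal End\,\cE)$. The class $c_j(\cE)$ is obtained by applying an invariant polynomial of degree $j$ to the Atiyah class, so it lies in $B^j$.

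For (1), use Bott's connection $\nabla_v(\bar w)=\overline{[v,w]}$ on $\cQ$. For (2), the local sections of $\cF$ act on rational functions and preserve $\OO_X(E)$, which defines a partial connection. For (3), the group $H^q(X,\det\cQ^*)$ is Serre dual to $H^r(X,\det\cF^*)$ by \eqref{eq:adjunction}.
\end{proof}

\begin{proposition}\label{prop:nonvanishing}
Let $\cF$ be a regular foliation of rank $0<r<n$ on any projective manifold $X$ of dimension $n$. If $\etop(X)\neq0$ or $r=1$, then $H^r(X,\det\cF^*)\neq0$.
\end{proposition}

\begin{proof}
The Whitney formula gives
\[
\etop(X)=\int_Xc_n(T_X)=\int_Xc_r(\cF)\,c_q(\cQ).
\]
If this number is nonzero, then $c_q(\cQ)$ is a nonzero element of $B^q$, and Lemma~\ref{lem:bott}(3) applies.

If $r=1$ and $H^1(X,\cF^*)=0$, then $B^1=H^1(X,\Omega^1_X)$. The $n$-th power of an ample class then lies in $B^n=0$, which is absurd.
\end{proof}

\begin{proposition}\label{prop:codimtwo}
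If $X$ is of Fano type and $\cF$ is a regular foliation of codimension $q\in\{1,2\}$, then $B^q\neq0$.
\end{proposition}

\begin{proof}
We use Setup~\ref{setup}. Let $E\subset X$ be a component of $p_*\Theta$, with local equation $x$. Lemma~\ref{lem:key}, applied to the strict transform of $E$, gives $w_E(\eta_0)\geq1$. So $\eta_0=dx\wedge\beta+x\beta'$ with $\beta,\beta'$ regular at the generic point of $E$, and $dx\wedge\eta_0$ vanishes along $E$. Since $\eta_0$ is the wedge product of a frame of $\cQ^*$, this means that $dx$ lies in $\cQ^*$ at a general point of $E$. Thus $E$ is invariant. By Lemma~\ref{lem:bott}(1) and (2), the class of the $\QQ$-divisor
\[
P=p_*D=N-p_*\Theta
\]
lies in $B^1$. Hence $P^q\in B^q$, and it is enough to show that $P^q\neq0$.

Choose $m>0$ such that $mH$ is very ample and $mD\sim f^*(mH)$. Let $M_1,M_2$ be the pullbacks to $W$ of two general members of $|mH|$. We have $\dim Z\geq q$ by Lemma~\ref{lem:fibers}. If $q=1$, then $p_*M_1\sim mP$ is a nonzero effective divisor, so $P\neq0$ in cohomology.

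If $q=2$, then $M_1\cap M_2$ is nonempty of pure codimension two. By generality, none of its components lies in the exceptional locus of $p$. So the effective divisors $p_*M_1$ and $p_*M_2$ meet and have no common component. Their intersection is a nonzero effective cycle of class $m^2P^2$, and therefore $P^2\neq0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:touzet}}

By Theorem~\ref{thm:criterion}, it suffices to show that $H^r(X,\det\cF^*)\neq0$. In cases (a) and (b) this is Proposition~\ref{prop:nonvanishing}. In case (c) it follows from Proposition~\ref{prop:codimtwo} and Lemma~\ref{lem:bott}(3). In case (d) it is Lemma~\ref{lem:measure}. \qed

\begin{remark}\label{rem:open}
By Theorem~\ref{thm:criterion}, Touzet's conjecture for manifolds of Fano type is equivalent to the nonvanishing of $H^r(X,\det\cF^*)$ for all regular foliations on them. A counterexample would have $\etop(X)=0$, rank at least two, codimension at least three, and no invariant transverse measure. We do not know how to exclude this case. We also do not know of any regular foliation on a projective manifold for which this group vanishes.
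\end{remark}

\section{Special cases}\label{sec:special}

\begin{theorem}\label{thm:classes}
Let $X$ be a smooth projective spherical variety, or a projective manifold of Fano type of dimension at most four. Then every regular foliation on $X$ is the relative tangent bundle of a smooth morphism with rationally connected fibers.
\end{theorem}

\begin{proof}
In dimension at most four, a nonzero foliation has rank one or codimension at most two. So Theorem~\ref{thm:touzet}(b) or (c) applies.

Let $X$ be spherical. Its Cox ring is finitely generated \cite{Bri07} and has log terminal singularities \cite[\S3.4]{Vez20}. By \cite[Theorem~1.1]{GOST15}, these two properties imply that $X$ is of Fano type. A Borel subgroup has finitely many orbits on $X$, and each orbit contains at most one fixed point of a maximal torus of that subgroup. So the torus has finitely many fixed points, and it has at least one because $X$ is projective. Their number is $\etop(X)$, and Theorem~\ref{thm:touzet}(a) applies.
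\end{proof}

\begin{theorem}\label{thm:toric}
Let $X$ be a smooth projective toric variety of dimension $n$, and let $\cE_1,\dots,\cE_k\subseteq T_X$ be regular foliations of ranks $n_i\geq1$ such that $\bigoplus_i\cE_i\to T_X$ is injective as a map of sheaves. Then $k\leq\rho(X)$. If $k=\rho(X)$, then $X\simeq\prod_i\PP^{n_i}$ and $\cE_i=\pr_i^*T_{\PP^{n_i}}$.
\end{theorem}

\begin{proof}
Let $\TT\subset X$ be the open torus, $\Lambda$ its lattice of cocharacters, and $\Sigma$ the fan of $X$ in $\Lambda_\RR$. The fan has $n+\rho(X)$ rays.

By Theorem~\ref{thm:classes}, $\cE_i=T_{X/Y_i}$ for a smooth morphism $f_i:X\to Y_i$ with connected fibers. As in the proof of \cite[Theorem~1.4]{GK26}, we apply Blanchard's lemma \cite[Proposition~4.2.1]{BSU13}: the action of a connected algebraic group descends along any contraction. So $\TT$ acts on $Y_i$ and $f_i$ is equivariant. The stabilizer $\TT_i$ of $f_i(1)$ is the intersection of $\TT$ with a fiber of $f_i$. This fiber is irreducible, so $\TT_i$ is a subtorus of dimension $n_i$. Thus $Y_i$ is a toric variety with torus $\TT/\TT_i$, and $f_i$ is a toric morphism.

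Let $V_i\subseteq\Lambda_\RR$ be the span of the cocharacters of $\TT_i$. On $\TT$, the bundle $\cE_i$ is generated by the Lie algebra of $\TT_i$. The injectivity assumption therefore says that the sum $V=\sum_iV_i$ is direct.

Each cone of $\Sigma$ maps into a strongly convex cone of $\Lambda_\RR/V_i$. Hence a cone whose relative interior meets $V_i$ is contained in $V_i$. So the cones of $\Sigma$ contained in $V_i$ form a complete fan $\Sigma_i$ in $V_i$, which has at least $n_i+1$ rays. If $V\neq\Lambda_\RR$, the rays of $\Sigma$ outside $V$ positively span $\Lambda_\RR/V$, so there are at least $n-\sum_in_i+1$ of them. Counting rays, we get
\[
\rho(X)\geq k\ \text{ if } V=\Lambda_\RR,\qquad \rho(X)\geq k+1\ \text{ if } V\neq\Lambda_\RR .
\]

Suppose that $k=\rho(X)$. Then $V=\Lambda_\RR$, each $\Sigma_i$ has exactly $n_i+1$ rays, and $\Sigma$ has no other rays. A maximal cone of $\Sigma$ is generated by a basis of $\Lambda$. At most $n_i$ of these basis vectors lie in $V_i$, and $\sum_in_i=n$, so exactly $n_i$ do. It follows that $\Lambda=\bigoplus_i(\Lambda\cap V_i)$ and that every maximal cone of $\Sigma$ is a cone of $\prod_i\Sigma_i$. Both fans are complete, so $\Sigma=\prod_i\Sigma_i$.

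Each $\Sigma_i$ is a smooth complete fan of dimension $n_i$ with $n_i+1$ rays, so it is the fan of $\PP^{n_i}$. Finally, the subbundles $\cE_i$ and $\pr_i^*T_{\PP^{n_i}}$ of $T_X$ agree on $\TT$, and hence on $X$.
\end{proof}

\end{document}
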